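\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\dt}{\partial_t}

\title{A short existence proof for a doubly nonlinear\\
Cahn--Hilliard system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence theorems of Bonetti, Colli, Scarpa and
Tomassetti for a Cahn--Hilliard system with non-smooth viscosity. The system is
approximated by an ordinary differential equation in $L^2$ with Lipschitz
right-hand side, and the uniform bounds come from testing one identity by two
functions. The argument covers both of their existence theorems at once. It needs
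no growth condition on either nonlinearity and no boundedness of the forcing term.
\end{abstract}

\section{Introduction}

The subject of this note is the initial and boundary value problem
\begin{align}
 \dt u-\Delta\mu=0 \qquad&\text{in }\Omega\times(0,T),\label{eq1}\\
 \mu\in\dt u+\beta(\dt u)-\Delta u+\psi'(u)+g
   \qquad&\text{in }\Omega\times(0,T),\label{eq2}\\
 \partial_{\bf n}u=0,\quad\mu=0
   \qquad&\text{on }\partial\Omega\times(0,T),\label{eq3}\\
 u(0)=u_0\qquad&\text{in }\Omega,\label{eq4}
\end{align}
for a density $u$ and a chemical potential $\mu$ in a domain $\Omega\subset\R^3$.
The potential $\psi$ may be non-convex and singular, $g$ is a forcing term, and the
maximal monotone graph $\beta$ describes a nonlinear viscosity, such as dry
friction or a constraint on $\dt u$.

Bonetti, Colli, Scarpa and Tomassetti \cite{BCST1} proved that strong solutions
exist if either $\psi''$ grows at most like a fifth power or $\beta$ grows at most
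linearly. Related results under growth conditions are due to Miranville and
Schimperna \cite{MS}, for a Neumann condition on $\mu$, and to Scarpa \cite{S}, for
dynamic boundary conditions. Later, the authors of \cite{BCST1} removed the growth
conditions for bounded $g$ \cite{BCST2}. That proof starts from the construction
of \cite{BCST1} and adds a maximum principle, obtained by time discretization and
inspired by the study \cite{BCT} of the system without the term $-\Delta u$.

In \cite{BCST1,BCST2} the graph $\beta$ is regularized and the Laplacian is kept,
so that the approximated problem is still a doubly nonlinear parabolic equation. We
keep $\beta$ and regularize the Laplacian in \eqref{eq2}. Approximated solutions
then come from the Cauchy--Lipschitz theorem, and their equation may be
differentiated in time. The idea of applying the Yosida approximation to the
operator acting on $u$ goes back to Barbu \cite{Ba} and Arai \cite{Ar}. It is also
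used by Akagi and Efendiev \cite{AE}, who bound the negative part of
$\Delta u-\psi'(u)$ in $L^2$ for the irreversible Allen--Cahn equation. The step
that appears to be new is Lemma~\ref{key}, which gives a bound of a similar kind
for every $\beta$ and in the presence of $\mu$.

\section{Dissipative structure}\label{formal}

This section is only a formal motivation for the proof. Consider the driving force
$w:=\Delta u-\psi'(u)-g$ and the rate $v:=\dt u$. The inclusion \eqref{eq2} reads
$w+\mu\in v+\beta(v)$. Since $0\in\beta(0)$, it implies
\begin{equation}\label{diss}
 (w+\mu)\,v\ge0 ,
\end{equation}
which is the sign condition behind the thermodynamical consistency of the model
\cite[Section~2]{BCST1}. Moreover,
\[
 \dt w-\Delta v+\psi''(u)\,v=-\dt g .
\]
Testing this identity by $v$ bounds $v$ in $L^2(\Omega)$. By \eqref{eq1}, it follows
that $|\mu|\le m$ for some constant $m$.

The difficulty is to bound $w$. If one tests by $w=(w+\mu)-\mu$, the integral of
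$\psi''(u)v\mu$ is left over, and this term is the reason for the fifth power in
\cite{BCST1}. However, $w$ needs to be estimated only where $|w|>m$, and there
\eqref{diss} gives $wv\ge0$. We therefore test by the part of $w$ that exceeds $m$
in modulus. A lower bound on $\psi''$ is then enough.

\section{Setting and main results}

Let $\Omega\subset\R^3$ be a bounded smooth domain, $T>0$ and
$Q:=\Omega\times(0,T)$. We set
\[
 H:=L^2(\Omega),\quad V:=H^1(\Omega),\quad V_0:=H^1_0(\Omega),\quad
 W:=\{z\in H^2(\Omega):\ \partial_{\bf n}z=0\text{ on }\partial\Omega\}.
\]
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $H$,
and $\langle\cdot,\cdot\rangle$ for the duality in the triplet
$V\subset H\subset V^*$. For some $-\infty\le a<b\le+\infty$ and $K>0$, the data
are required to satisfy
\begin{gather}
 \psi\in C^2(a,b),\quad \psi''\ge-K,\quad
 \lim_{r\to a^+}\psi'(r)=-\infty,\quad\lim_{r\to b^-}\psi'(r)=+\infty,\label{hpsi}\\
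 \beta:\R\to2^{\R}\text{ is maximal monotone},\quad 0\in\beta(0),\label{hbeta}\\
 g\in H^1(0,T;H),\label{hg}\\
 u_0\in W,\quad a_0\le u_0\le b_0\text{ in }\Omega
 \text{ for some }[a_0,b_0]\subset(a,b).\label{hu0}
\end{gather}

\begin{thm}\label{main}
Under assumptions \eqref{hpsi}--\eqref{hu0}, there is a triplet $(u,\mu,\xi)$ with
\begin{gather}
 u\in W^{1,\infty}(0,T;H)\cap H^1(0,T;V)\cap L^\infty(0,T;W),\label{ru}\\
 \mu\in L^\infty(0,T;V_0\cap H^2(\Omega))\cap L^2(0,T;H^3(\Omega)),\label{rmu}\\
 a<u<b\ \text{ a.e. in }Q,\qquad \xi,\ \psi'(u)\in L^\infty(0,T;H),\label{rxi}\\
 \xi\in\beta(\dt u)\quad\text{a.e. in }Q,\label{s0}\\
 \dt u-\Delta\mu=0\quad\text{a.e. in }Q,\label{s1}\\
 \mu=\dt u+\xi-\Delta u+\psi'(u)+g\quad\text{a.e. in }Q,\label{s2}\\
 u(0)=u_0.\label{s3}
\end{gather}
\end{thm}

\begin{rmk}
Theorems 3.2 and 3.4 of \cite{BCST1} reach the same conclusion under the additional
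assumptions $\psi\ge0$, $g\in L^2(0,T;V)$ and, respectively,
\begin{gather*}
 (a,b)=\R\ \text{ and }\ |\psi''(r)|\le M(1+|r|^5),\\
 D(\beta)=\R\ \text{ and }\ |s|\le M(1+|r|)\ \text{ for }s\in\beta(r).
\end{gather*}
Both are therefore contained in Theorem~\ref{main}.
\end{rmk}

By \eqref{ru} and the compact embedding $W\subset C^0(\overline\Omega)$, the
function $u$ is continuous on $\overline Q$. We call a solution \emph{separated} if
$u$ takes values in a compact interval $[\bar a,\bar b]\subset(a,b)$. If
$(a,b)=\R$, every solution is separated. The next result is known from
\cite[Thm.~3.5]{BCST1} and \cite[Thms.~2.2 and~2.3]{BCST2}. We include it because
our approximation also reduces the maximum principle of \cite{BCST2} to a few lines.

\begin{thm}\label{dep}
Assume \eqref{hpsi}--\eqref{hu0}.
\begin{itemize}
\item[(i)] If $g\in L^\infty(Q)$, there is a separated solution.
\item[(ii)] Let $(u_i,\mu_i,\xi_i)$, $i=1,2$, be solutions with data
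$(g_i,u_{0,i})$, and let both $u_i$ take values in
$[\bar a,\bar b]\subset(a,b)$. Then
\begin{multline*}
 \|\mu_1-\mu_2\|^2_{L^2(0,T;V_0)}+\|u_1-u_2\|^2_{H^1(0,T;H)\cap L^\infty(0,T;V)}
 +\int_Q(\xi_1-\xi_2)\,\dt(u_1-u_2)\\
 \le C\big(\|g_1-g_2\|^2_{L^2(0,T;H)}+\|u_{0,1}-u_{0,2}\|_V^2\big),
\end{multline*}
where $C$ depends only on $\Omega,T,\psi,\bar a,\bar b$. In particular, there is at
most one separated solution for given data.
\end{itemize}
\end{thm}

\begin{rmk}
Let us compare the proofs. In \cite{BCST1} the approximated solutions are built
from two theorems of Colli and Visintin \cite{CV}, a Schauder fixed point argument
and a bootstrap up to $H^3(\Omega)$. One then needs an energy estimate, an elliptic
problem for the initial rate, a time-discrete derivation of the estimate on
$\dt u$, a further estimate for each growth condition, and an energy identity to
identify $\xi$. In \cite{BCST2} a Rothe scheme is added to this construction. The
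proof below uses no existence theorem for parabolic equations, no Schauder
argument, no discretization and no distinction of cases, and the free energy never
appears in it. From \cite{BCST1} we retain the elimination of $\mu$, the test of the
differentiated equation by $\dt u$, and the standard splitting of
Section~\ref{further}.
\end{rmk}

The proof of Theorem~\ref{main} has three steps.
\begin{itemize}
\item We solve the system for $\dt u$ and replace $-\Delta$ and $\psi'$ by Lipschitz
maps (Section~\ref{approx}).
\item We carry out the two tests described in Section~\ref{formal}
(Section~\ref{estimates}).
\item We conclude by Ascoli's theorem and Minty's monotonicity argument \cite{Mi}
(Section~\ref{limit}).
\end{itemize}
The letter $c$ denotes constants that depend on the data but not on time or on the
approximation parameter $\la\in(0,1)$.

\section{The approximated problem}\label{approx}

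Let $G$ be the inverse of $-\Delta$ with homogeneous Dirichlet condition. It is
symmetric and nonnegative on $H$. By elliptic regularity, it is bounded from $H$ to
$V_0\cap H^2(\Omega)\subset L^\infty(\Omega)$ and from $V$ to $H^3(\Omega)$.

We need three basic facts from \cite[Chap.~II]{Br}. The graph $\beta$, acting
pointwise, is maximal monotone in $H$. Adding an everywhere defined, monotone,
Lipschitz operator preserves maximal monotonicity. Finally, if $A$ is maximal
monotone, then $(I+A)^{-1}$ is everywhere defined, monotone and $1$-Lipschitz. Hence
\[
 J:=(I+\beta)^{-1}:\R\to\R\qquad\text{and}\qquad S:=(I+G+\beta)^{-1}:H\to H
\]
are monotone and $1$-Lipschitz, and they vanish at $0$. For $v,w\in H$,
\begin{equation}\label{equiv}
 v=Sw\iff w-Gv-v\in\beta(v)\ \text{ a.e.}\iff v=J(w-Gv)\ \text{ a.e.}
\end{equation}
Thus, with $\mu=-G\dt u$, the system reads $\dt u=S(\Delta u-\psi'(u)-g)$.

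Next, let $P_\la:H\to W$ be the inverse of $I-\la\Delta:W\to H$. It is a symmetric
contraction on $H$, it satisfies $P_\la1=1$, and it preserves nonnegativity by the
weak maximum principle. We replace $-\Delta$ by the bounded operator
\[
 L_\la:=\frac{I-P_\la}{\la}=-\Delta P_\la .
\]
Its properties below are classical in the theory of Dirichlet forms
\cite[Chap.~1]{FOT}. For a function $z$ on $\Omega$ we write
$[z](x,y):=z(x)-z(y)$.

\begin{lem}
There is a function $k_\la\ge0$ on $\Omega\times\Omega$ such that
\begin{equation}\label{kernel}
 (L_\la v,z)=\frac1{2\la}\int_{\Omega\times\Omega}k_\la\,[v]\,[z]
 \qquad\forall\,v,z\in H.
\end{equation}
Moreover,
\begin{align}
 (L_\la v,v)&=\|\nabla P_\la v\|^2+\la\|L_\la v\|^2&&\forall\,v\in H,\label{L1}\\
 (L_\la v,v)&\le\|\nabla v\|^2&&\forall\,v\in V.\label{L2}
\end{align}
\end{lem}

\begin{proof}
The operator $P_\la$ is bounded from $H$ to $W\subset C^{0,1/2}(\overline\Omega)$.
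By the Riesz theorem, $P_\la v(x)=(k_\la(x,\cdot),v)$ for some
$k_\la\in C^0(\overline\Omega;H)\subset L^2(\Omega\times\Omega)$. The properties of
$P_\la$ just listed show that $k_\la$ is symmetric and nonnegative, with
$\int_\Omega k_\la(x,y)\,dy=1$. Expanding the product $[v][z]$, we find that the
integral in \eqref{kernel} equals $2(v,z)-2(P_\la v,z)=2\la(L_\la v,z)$.

To obtain \eqref{L1}, multiply $v=P_\la v+\la L_\la v$ by
$L_\la v=-\Delta P_\la v$ and integrate by parts. For $v\in V$, \eqref{L1} gives
$(L_\la v,v)=(\nabla P_\la v,\nabla v)\le(L_\la v,v)^{1/2}\|\nabla v\|$, which is
\eqref{L2}.
\end{proof}

Choose intervals $[a_0,b_0]\subset[a_\la,b_\la]\subset(a,b)$ with $a_\la\to a$ and
$b_\la\to b$ as $\la\searrow0$, and set
\[
 f_\la(r):=\psi'\big(\max\{a_\la,\min\{r,b_\la\}\}\big),\qquad r\in\R .
\]
This function is Lipschitz and piecewise $C^1$. It satisfies $f_\la'\ge-K$, where we
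put $f_\la':=0$ at $a_\la$ and $b_\la$. We consider the Cauchy problem
\begin{equation}\label{ode}
 \dt u_\la=S\big(-L_\la u_\la-f_\la(u_\la)-g\big),\qquad u_\la(0)=u_0 .
\end{equation}
The right-hand side is continuous in $t$ and globally Lipschitz in $u_\la\in H$. By
the Cauchy--Lipschitz theorem, there is a unique solution
$u_\la\in C^1([0,T];H)$. Define
\[
 w_\la:=-L_\la u_\la-f_\la(u_\la)-g,\qquad
 v_\la:=\dt u_\la=Sw_\la,\qquad \mu_\la:=-Gv_\la .
\]
These three functions belong to $H^1(0,T;H)$, because Lipschitz maps of $H$ preserve
this space. From \eqref{equiv} and the chain rule for Sobolev functions we obtain
\begin{gather}
 v_\la=J(w_\la+\mu_\la),\label{flow}\\
 \dt w_\la+L_\la v_\la+f_\la'(u_\la)\,v_\la=-\dt g .\label{diff}
\end{gather}
Since $L_\la u_0=-P_\la\Delta u_0$ and $f_\la(u_0)=\psi'(u_0)$, we also have
\begin{equation}\label{init}
 \|v_\la(0)\|\le\|w_\la(0)\|\le\|\Delta u_0\|+\|\psi'(u_0)\|+\|g(0)\|\le c .
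\end{equation}

\section{Uniform estimates}\label{estimates}

\subsection{The first estimate}

Let $\widehat J(r):=\int_0^rJ$. Since $J(0)=0$ and $0\le J'\le1$ almost everywhere,
\[
 \tfrac12J(r)^2=\int_0^rJJ'\le\widehat J(r)\le\tfrac12r^2 .
\]
Hence, by \eqref{flow} and \eqref{init}, the absolutely continuous function
\[
 E_\la:=\int_\Omega\widehat J(w_\la+\mu_\la)+\frac12(Gv_\la,v_\la)
\]
satisfies $E_\la\ge\frac12\|v_\la\|^2$ and $E_\la(0)\le c$. Its derivative is
\[
 E_\la'=(v_\la,\dt w_\la+\dt\mu_\la)+(G\dt v_\la,v_\la)=(\dt w_\la,v_\la).
\]
Testing \eqref{diff} by $v_\la$ therefore gives
\[
 E_\la'+(L_\la v_\la,v_\la)\le K\|v_\la\|^2+\|\dt g\|\,\|v_\la\|
 \le(2K+1)E_\la+\tfrac12\|\dt g\|^2 .
\]
By \eqref{L1} and the Gronwall lemma,
\begin{equation}\label{est1}
 \sup_{[0,T]}\|v_\la\|^2
 +\int_0^T\big(\|\nabla P_\la v_\la\|^2+\la\|L_\la v_\la\|^2\big)\le c .
\end{equation}
Recall that $\dt u_\la=v_\la$ and $\mu_\la=-Gv_\la$. It follows that, for a constant
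$m$ independent of $\la$,
\begin{equation}\label{est1b}
 \|u_\la\|+\|\nabla\mu_\la\|\le c,\qquad
 \|\mu_\la\|_{L^\infty(\Omega)}\le m\qquad\text{on }[0,T].
\end{equation}

\subsection{The second estimate}

With this $m$, set
\[
 \theta(r):=(|r|-m)^+\operatorname{sign}r,\qquad r\in\R .
\]
The function $\theta$ is nondecreasing and $1$-Lipschitz, and it is the derivative
of $\frac12\theta^2$.

\begin{lem}\label{key}
Let $w\in H$, let $\mu\in V$ satisfy $|\mu|\le m$, and set $v:=J(w+\mu)$. Then
\[
 v\,\theta(w)\ge0\quad\text{a.e. in }\Omega,\qquad
 (L_\la v,\theta(w))\ge-\tfrac14\|\nabla\mu\|^2 .
\]
\end{lem}

\begin{proof}
Where $\theta(w)>0$ we have $w>m$, so $w+\mu>0$ and $v\ge0$. Likewise, $v\le0$ where
$\theta(w)<0$. This proves the first inequality.

Both $J$ and $\theta$ are nondecreasing and $1$-Lipschitz. Hence, for almost every
$(x,y)$, there are $p,q\in[0,1]$ with $[v]=p\,([w]+[\mu])$ and
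$[\theta(w)]=q\,[w]$. Consequently,
\[
 [v]\,[\theta(w)]=pq\Big(\big([w]+\tfrac12[\mu]\big)^2-\tfrac14[\mu]^2\Big)
 \ge-\tfrac14[\mu]^2 .
\]
Now \eqref{kernel} and \eqref{L2} yield
$(L_\la v,\theta(w))\ge-\frac14(L_\la\mu,\mu)\ge-\frac14\|\nabla\mu\|^2$.
\end{proof}

We test \eqref{diff} by $\theta(w_\la)$. The lemma applies by \eqref{flow} and
\eqref{est1b}. Its first inequality gives
$f_\la'(u_\la)v_\la\theta(w_\la)\ge-Kv_\la\theta(w_\la)$, and its second controls
the term containing $L_\la$. Thus
\[
 \frac12\frac{d}{dt}\|\theta(w_\la)\|^2
 \le\frac14\|\nabla\mu_\la\|^2+\big(K\|v_\la\|+\|\dt g\|\big)\|\theta(w_\la)\| .
\]
By \eqref{init}, \eqref{est1}, \eqref{est1b} and the Gronwall lemma,
$\|\theta(w_\la)\|\le c$. Since $|r|\le|\theta(r)|+m$, we conclude that
\begin{equation}\label{est2}
 \|w_\la\|\le c\qquad\text{on }[0,T].
\end{equation}

\subsection{Further estimates}\label{further}

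By the definition of $w_\la$,
\[
 L_\la u_\la+\big(f_\la(u_\la)+Ku_\la\big)=Ku_\la-w_\la-g ,
\]
and the right-hand side is bounded in $H$ by \eqref{est1b} and \eqref{est2}. The
function $r\mapsto f_\la(r)+Kr$ is nondecreasing, so \eqref{kernel} shows that the
two summands on the left have a nonnegative scalar product. Each of them is
therefore bounded, and
\begin{equation}\label{est3}
 \|L_\la u_\la\|+\|f_\la(u_\la)\|\le c\qquad\text{on }[0,T].
\end{equation}

\section{The passage to the limit}\label{limit}

Set $\tilde u_\la:=P_\la u_\la$, so that $-\Delta\tilde u_\la=L_\la u_\la$ and
$\dt\tilde u_\la=P_\la v_\la$. By \eqref{est1}, \eqref{est1b}, \eqref{est3} and
elliptic regularity, $\tilde u_\la$ is bounded in the space \eqref{ru}. The same
estimates give
\begin{equation}\label{close}
 \sup_{[0,T]}\|u_\la-\tilde u_\la\|\le c\la,\qquad
 \|v_\la-\dt\tilde u_\la\|_{L^2(Q)}\le c\la^{1/2},
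\end{equation}
because $I-P_\la=\la L_\la$. We apply weak compactness and Ascoli's theorem, using
that $W\subset V$ is compact. We obtain a function $u$ satisfying \eqref{ru} such
that, along a sequence $\la\searrow0$,
\begin{gather}
 \tilde u_\la\to u\ \text{ in }C^0([0,T];V),\qquad
 \dt\tilde u_\la\rightharpoonup\dt u\ \text{ in }L^2(0,T;V),\label{c1}\\
 u_\la\to u\ \text{ in }C^0([0,T];H)\text{ and a.e. in }Q,\qquad
 v_\la\rightharpoonup\dt u\ \text{ in }L^2(Q).\label{c2}
\end{gather}
In particular, $u(0)=u_0$.

Consider a point of $Q$ at which $u_\la\to u$. If $u\in(a,b)$ there, then
$f_\la(u_\la)\to\psi'(u)$. Otherwise $\max\{a_\la,\min\{u_\la,b_\la\}\}$ tends to
$a$ or to $b$, and $|f_\la(u_\la)|\to\infty$ by \eqref{hpsi}. By \eqref{est3} and
Fatou's lemma, the second case occurs only on a null set, and
$\psi'(u)\in L^\infty(0,T;H)$. Vitali's theorem then gives
$f_\la(u_\la)\to\psi'(u)$ in $L^{6/5}(Q)$. Since \eqref{est3} is uniform in time,
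this convergence also holds in $L^2(0,T;L^{6/5}(\Omega))\subset L^2(0,T;V^*)$.
Moreover, $\Delta\tilde u_\la\to\Delta u$ in $L^2(0,T;V^*)$ by \eqref{c1}. In view
of \eqref{est2}, we have shown that
\begin{equation}\label{c3}
 w_\la\to w:=\Delta u-\psi'(u)-g\quad
 \text{strongly in }L^2(0,T;V^*)\text{ and weakly in }L^2(Q).
\end{equation}

It remains to pass to the limit in $v_\la=Sw_\la$. By \eqref{close}, \eqref{c1} and
\eqref{c3},
\[
 \int_Qw_\la v_\la=\int_0^T\langle w_\la,\dt\tilde u_\la\rangle
 +\int_Qw_\la(v_\la-\dt\tilde u_\la)\ \longrightarrow\ \int_Qw\,\dt u .
\]
For every $z\in L^2(0,T;H)$, the monotonicity of $S$ gives
$\int_Q(v_\la-Sz)(w_\la-z)\ge0$. In the limit,
\[
 \int_Q(\dt u-Sz)(w-z)\ge0 .
\]
Take $z=w-\varepsilon h$ with $h\in L^2(0,T;H)$, divide by $\varepsilon>0$ and let
$\varepsilon\searrow0$. Since $S$ is Lipschitz and $h$ is arbitrary, we obtain
$\dt u=Sw$.

Finally, define
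\[
 \mu:=-G\dt u,\qquad \xi:=w+\mu-\dt u .
\]
Then \eqref{s1} and \eqref{s2} hold by definition, and \eqref{s0} follows from
\eqref{equiv}. The regularity \eqref{rmu} follows from \eqref{ru} and the mapping
properties of $G$. All three terms of $\xi$ belong to $L^\infty(0,T;H)$, which
completes \eqref{rxi}. Theorem~\ref{main} is proved. \qed

\section{Continuous dependence and uniqueness}

We turn to Theorem~\ref{dep} and begin with (i). Choose $\bar b\in[b_0,b)$ such that
$\psi'\ge m+\|g\|_{L^\infty(Q)}$ on $[\bar b,b)$. Take $\la$ so small that
$b_\la\ge\bar b$, and set $z:=(u_\la-\bar b)^+$. Where $z>0$ we have
$f_\la(u_\la)\ge\mu_\la-g$, and hence
\[
 w_\la+\mu_\la\le-L_\la u_\la=\frac{P_\la u_\la-u_\la}{\la}
 \le\frac{P_\la(u_\la-\bar b)}{\la}\le\frac{P_\la z}{\la}.
\]
Since $J(r)\le r^+$ and $P_\la z\ge0$, \eqref{flow} gives $v_\la\le P_\la z/\la$ on
this set. Therefore
\[
 \frac12\frac{d}{dt}\|z\|^2=(v_\la,z)\le\frac1\la\|z\|^2,\qquad z(0)=0,
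\]
so that $z=0$. By \eqref{c2}, $u\le\bar b$. The lower bound is proved in the same
way.

For (ii) we follow \cite[Section~7]{BCST1}. Let $u,\mu,\xi,g$ denote the differences
of the corresponding quantities. Test the difference of the equations \eqref{s2} by
$\dt u$, and note that $(\mu,\dt u)=-\|\nabla\mu\|^2$ by \eqref{s1}. Adding
$(u,\dt u)$ to both sides, we find
\begin{align*}
 \|\nabla\mu\|^2+\|\dt u\|^2+(\xi,\dt u)+\frac12\frac{d}{dt}\|u\|_V^2
 &=\big(u-\psi'(u_1)+\psi'(u_2)-g,\dt u\big)\\
 &\le\frac12\|\dt u\|^2+C\|u\|^2+\|g\|^2 ,
\end{align*}
because $\psi'$ is Lipschitz on $[\bar a,\bar b]$. The monotonicity of $\beta$ gives
$(\xi,\dt u)\ge0$, so the estimate follows from the Gronwall lemma and the
Poincar\'e inequality. For equal data it yields $u_1=u_2$ and $\mu_1=\mu_2$, and
then $\xi_1=\xi_2$ by \eqref{s2}. \qed

\begin{thebibliography}{99}

\bibitem{AE} G.~Akagi, M.~Efendiev, Allen--Cahn equation with strong
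irreversibility, \emph{European J. Appl. Math.} 30 (2019), 707--755;
arXiv:1801.09450.

\bibitem{Ar} T.~Arai, On the existence of the solution for
$\partial\varphi(u'(t))+\partial\psi(u(t))\ni f(t)$,
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 26 (1979), 75--96.

\bibitem{Ba} V.~Barbu, Existence theorems for a class of two point boundary
problems, \emph{J. Differential Equations} 17 (1975), 236--257.

\bibitem{BCST1} E.~Bonetti, P.~Colli, L.~Scarpa, G.~Tomassetti, A doubly nonlinear
Cahn--Hilliard system with nonlinear viscosity, \emph{Commun. Pure Appl. Anal.} 17
(2018), 1001--1022. Numbering as in arXiv:1710.06698.

\bibitem{BCST2} E.~Bonetti, P.~Colli, L.~Scarpa, G.~Tomassetti, Bounded solutions
and their asymptotics for a doubly nonlinear Cahn--Hilliard system,
\emph{Calc. Var. Partial Differential Equations} 59 (2020), no.~2. Numbering as in
arXiv:1908.02079.

\bibitem{BCT} E.~Bonetti, P.~Colli, G.~Tomassetti, A non-smooth regularization of a
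forward-backward parabolic equation, \emph{Math. Models Methods Appl. Sci.} 27
(2017), 641--661.

\bibitem{Br} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de
contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{CV} P.~Colli, A.~Visintin, On a class of doubly nonlinear evolution
equations, \emph{Comm. Partial Differential Equations} 15 (1990), 737--756.

\bibitem{FOT} M.~Fukushima, Y.~Oshima, M.~Takeda, \emph{Dirichlet Forms and
Symmetric Markov Processes}, de Gruyter, Berlin, 1994.

\bibitem{Mi} G.~J.~Minty, Monotone (nonlinear) operators in Hilbert space,
\emph{Duke Math. J.} 29 (1962), 341--346.

\bibitem{MS} A.~Miranville, G.~Schimperna, On a doubly nonlinear
Cahn--Hilliard--Gurtin system, \emph{Discrete Contin. Dyn. Syst. Ser. B} 14 (2010),
675--697.

\bibitem{S} L.~Scarpa, Existence and uniqueness of solutions to singular
Cahn--Hilliard equations with nonlinear viscosity terms and dynamic boundary
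conditions, \emph{J. Math. Anal. Appl.} 469 (2019), 730--764; arXiv:1802.02877.

\end{thebibliography}
\end{document}
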